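\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{question}[theorem]{Question}
\newenvironment{proof}{\noindent {\bf Proof.}}{\hfill\rule{3mm}{3mm}\par\medskip}
\newcommand{\one}{\mathbf{1}}

\title{{\large \bf Multiple list colouring of planar graphs with large multiplicity}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $a(m)$ be the least $a$ for which all planar graphs are $(a,m)$-choosable. This paper proves that $a(m)/m$ converges, and that the limit is the threshold for extending fractionally a precolouring of two vertices on a common face. We use this reduction to prove an asymptotic form of Zhu's $(9,2)$-choosability conjecture for two classes. For every $k$ and all $m\ge m_0(k)$, each planar graph which is $3$-colourable, or has no $K_{2,k}$ subgraph, is $(9m,2m)$-choosable. This includes all $5$-connected planar graphs.
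\end{abstract}

\vspace{3mm}\textbf{Keywords:} multiple list colouring, fractional colouring, precolouring extension, planar graph.

\section{Introduction}

Suppose each vertex $v$ of a graph $G$ has a list $L(v)$ of colours. An {\em $m$-fold $L$-colouring} selects an $m$-subset of every list, with disjoint subsets at the two ends of each edge. The graph is {\em $(a,m)$-choosable} if this is possible whenever all lists have size $a$. Alon, Tuza and Voigt \cite{ATV} proved that for a fixed graph the least such ratio $a/m$ is the fractional chromatic number. For a planar graph this is at most $4$.

Zhu \cite{Zhu} showed that the ratio $4$ cannot be approached when one $m$ has to serve all planar graphs. He asked for the least integer $a(m)$ such that all planar graphs are $(a(m),m)$-choosable, and conjectured that $a(2)=9$. His lower bound $a(m)\ge 38m/9$ was raised to $13m/3$ by Xu and Zhu \cite{XZ}, and to $22m/5$ by Chappell \cite{Cha}. Thomassen's argument \cite{Tho} gives $a(m)\le 5m$, see \cite{TV}.

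Zhu's example consists of many copies of one graph sharing two vertices, which are thereby in effect precoloured. We prove that for large $m$ this is asymptotically the only obstruction.

A {\em fractional list} is a finite union of bounded half-open intervals, and $\mu$ denotes Lebesgue measure. Given fractional lists $L(v)$, a {\em fractional $L$-colouring} selects sets $\phi(v)\subseteq L(v)$ of the same kind, with $\mu(\phi(v))\ge 1$ and with disjoint sets at adjacent vertices. A {\em rooted planar graph} $(H,X)$ is a planar graph $H$ with a set $X$ of at most two {\em roots}, such that if $|X|=2$, then $H$ stays planar when the roots are joined by an edge. Write $d_X(v)$ for the number of roots adjacent to $v$. We call $(H,X)$ {\em $r$-extendable} if $H-X$ has a fractional $L$-colouring whenever $\mu(L(v))\ge r-d_X(v)$ for all $v\notin X$. Let
$$\rho=\inf\{r: \text{every rooted planar graph is $r$-extendable}\}.$$

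\begin{theorem}\label{limit}
$\displaystyle\lim_{m\to\infty} a(m)/m=\rho$.
\end{theorem}

In fractional colouring a colour can be divided among the classes of an ordinary colouring. So the reduction behind Theorem \ref{limit} lets us apply the Four Colour Theorem \cite{AH} to list colouring.

\begin{theorem}\label{main}
For every $\epsilon>0$ and every positive integer $k$ there is an $m_0$ such that the following hold for all $m\ge m_0$.
\begin{enumerate}
\item Every $3$-colourable planar graph is $(a,m)$-choosable if $a\ge(3+\sqrt2+\epsilon)m$.
\item Every planar graph with no $K_{2,k}$ subgraph is $(a,m)$-choosable if $a\ge(4.499+\epsilon)m$.
\end{enumerate}
In particular, all these graphs are $(9m,2m)$-choosable once $m$ exceeds a constant depending only on $k$.
\end{theorem}

There is no restriction on the order or the maximum degree. A copy of $K_{2,4}$ in a plane graph contains a separating $4$-cycle, so the second part covers all $5$-connected planar graphs. The examples in \cite{XZ} are $3$-colourable, so $3+\sqrt2=4.414\ldots$ cannot be replaced by a number less than $13/3$. We do not determine $\rho$, and we do not settle Zhu's conjecture itself.

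The proof of Theorem \ref{limit} borrows three devices from other problems. Balls with truncated geometric radii were used by Linial and Saks \cite{LS}. Grouping balls by their least vertex comes from the neighbourhood covers of Grohe, Kreutzer and Siebertz \cite{GKS}. Sunflowers of weakly reachable sets appear in work on uniform quasi-wideness, see \cite{NPRRS}.

\section{The proof of Theorem \ref{limit}}

The main step is the following rounding lemma.

\begin{lemma}\label{round}
For all $r\ge2$, $\epsilon>0$ and $q\ge 0$ there is an $m_0$ with the following property. Let $G$ be a planar graph. For each pair $X$ of vertices let $Q_0(X)$ be a set of at most $q$ vertices, and let $Q_0(X)=\emptyset$ if $|X|\le1$. Assume that every rooted planar graph of the form $(G[U\cup X],X)$, with $U$ disjoint from $X\cup Q_0(X)$, is $r$-extendable. Then $G$ is $(a,m)$-choosable whenever $m\ge m_0$ and $a\ge(r+\epsilon)m$.
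\end{lemma}

\begin{proof}
We colour the vertices one at a time, and keep a random provisional colouring of the rest. Wherever at most two coloured vertices are nearby, the provisional colouring is overwritten by a fresh one. It turns out that each step has to protect only a bounded number of vertices, because all other affected vertices will be refreshed later.

\medskip\noindent{\bf The ordering.}
Given a numbering $V(G)=\{1,\ldots,n\}$, let $G_t=G[\{t,\ldots,n\}]$. Let $W_s(v)$ be the set of all $y\le v$ that are joined to $v$ by a walk of length at most $s$ in $G_y$. By a theorem of van den Heuvel et al.\ \cite{HOQRS}, for every $s$, every planar graph has a numbering with $|W_s(v)|\le\binom{s+2}{2}(2s+1)$ for all $v$.

Put $\delta=\epsilon/(3(r+\epsilon))$. Choose $N\ge 2$ so large that
\begin{equation}\label{N}
(K+1)^4(1-\delta)^{N-1}\le\delta,\qquad\text{where } K=\binom{3N+3}{2}(6N+3).
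\end{equation}
Fix a numbering with $|W_{3N+1}(v)|\le K$ for all $v$.

For each pair $X$ in one component of $G$, fix a shortest path joining its two vertices, and let $Q(X)$ consist of $Q_0(X)$ and the internal vertices of this path. In all other cases let $Q(X)=Q_0(X)$. If $|X|\le2$ and $U$ avoids $X\cup Q(X)$, then $(G[U\cup X],X)$ is a rooted planar graph, since the path, if there is one, can be contracted to an edge. Hence it is $r$-extendable.

\medskip\noindent{\bf The patches.}
For $v\ge t$, let $B_t(v)$ be the ball of radius $N$ about $v$ in $G_t$. Let $X_t(v)$ be the set of vertices less than $t$ with a neighbour in $B_t(v)$. Call $v$ a {\em source at time $t$} if
\begin{itemize}
\item $t=1$ or $t-1\in W_{2N}(v)$, and
\item $|X_t(v)|\le2$ and $B_t(v)\cap Q(X_t(v))=\emptyset$.
\end{itemize}
Every vertex is a source at time $1$.

A {\em patch} is a triple $P=(t,X,z)$ such that some source $v$ at time $t$ has $X_t(v)=X$ and $\min B_t(v)=z$. These vertices $v$ are the sources of $P$. Let $d_P(w)$ be the distance in $G_t$ from $w$ to the set of sources of $P$, with $d_P(w)=\infty$ for $w<t$. Let $U_P=\{w:d_P(w)\le N\}$. Then $X$ is the set of vertices less than $t$ with a neighbour in $U_P$, and $(G[U_P\cup X],X)$ is $r$-extendable.

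Let $w\in U_P$. Walking from $w$ through a nearest source, we see that
\begin{equation}\label{reach}
z\in W_{2N}(w),\qquad X\subseteq W_{2N+1}(w),\qquad t-1\in\{0\}\cup W_{3N}(w).
\end{equation}
Thus $t\le z\le w$, and each vertex lies in $U_P$ for at most $(K+1)^4$ patches $P$.

Let $T_y$ be the set of vertices $v$ with $y\in W_{2N}(v)$ which are not sources at any time greater than $y$.

\begin{claim}\label{few}
There is a constant $T$, depending only on $N$ and $q$, such that $|T_y|\le T$ for all $y$.
\end{claim}

The sets $W_{2N}(v)$ have size at most $K$. They are distinct, as $v=\max W_{2N}(v)$. Suppose $T_y$ is large enough. By the sunflower lemma \cite{ER}, it contains $2K^3+K^2(q+2N+1)+2$ vertices whose sets $W_{2N}(v)$ pairwise intersect in the same set $Y$. Let $t=1+\max Y$. As $y\in Y$, we have $t>y$. After discarding at most one of the chosen vertices, we may assume that all of them are at least $t$.

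Their balls $B_t(v)$ are pairwise disjoint. Otherwise two chosen vertices are joined by a walk of length at most $2N$ in $G_t$, and the least vertex of this walk lies in $Y$, contrary to the choice of $t$. Moreover $X_t(v)\subseteq W_{3N+1}(t-1)$ for each chosen $v$, as one sees by walking from $t-1$ through $v$. So all the sets $X_t(v)$ lie in one set of size at most $K$.

As $G$ has no $K_{3,3}$ minor, each triple is contained in $X_t(v)$ for at most two chosen vertices $v$. So at most $2K^3$ chosen vertices have $|X_t(v)|\ge3$. If $|X_t(v)|=2$, then its two vertices are at distance at most $2N+2$, and $|Q(X_t(v))|\le q+2N+1$. So at most $K^2(q+2N+1)$ chosen vertices have $|X_t(v)|=2$ and $B_t(v)\cap Q(X_t(v))\ne\emptyset$. Some chosen vertex remains. It is a source at time $t>y$, a contradiction. This proves the claim.

\medskip\noindent{\bf The colouring procedure.}
Let $L$ assign lists of size $a$, and put $b=a/r$. Then $(1-3\delta)b\ge m$. We take $m_0$ so large that $K\sqrt{Ta}\le\delta b$ whenever $a\ge m_0$.

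The patches will be introduced one by one. For each colour $c$, a patch $P$ brings a random radius $R_{P,c}\in\{1,\ldots,N\}$ and a random independent set $I_{P,c}\subseteq U_P$. We say that $P$ {\em covers} $(w,c)$ if $d_P(w)\le R_{P,c}$. At any moment, $w$ {\em holds} $c$ if some patch introduced so far covers $(w,c)$, and the last such patch $P$ satisfies
$$d_P(w)<R_{P,c}\quad\text{and}\quad w\in I_{P,c}.$$
The values of the random variables will be fixed gradually. Let $E(w)$ be the current expected number of colours held by $w$, taken over the variables not yet fixed. For $y=1,\ldots,n$, stage $y$ consists of three steps.

\smallskip
{\em Step 1.} Introduce the patches $P=(y,X,z)$, in any order, as follows. Each $x\in X$ already has its final set $\phi(x)$ of $m$ colours. For $w\in U_P$, delete from $L(w)$ the sets $\phi(x)$ of its neighbours $x\in X$. At least $a-d_X(w)m\ge(r-d_X(w))b$ colours remain. Represent the colours by disjoint intervals of length $1/b$. By $r$-extendability, $G[U_P]$ has a fractional colouring from the reduced lists. Pick a uniformly random point in the interval of $c$, and let $I_{P,c}$ be the set of vertices which receive this point. Then
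$$\sum_c\Pr(w\in I_{P,c})\ge b\qquad\text{for all } w\in U_P.$$
Let $\Pr(R_{P,c}\ge d)=(1-\delta)^{d-1}$ for $1\le d\le N$. All new variables are independent of each other and of the earlier ones.

\smallskip
{\em Step 2.} Fix the variables of all patches with third coordinate $y$. By (\ref{reach}), this changes $E(w)$ only if $y\in W_{2N}(w)$. If the values are drawn at random, the new $E(w)$ is a sum over $c\in L(w)$ of independent variables in $[0,1]$. Its mean is the old $E(w)$, and its variance is at most $a$. By Claim \ref{few}, the expected sum over $w\in T_y$ of the squared changes is at most $Ta$. So we can, and do, choose values which change $E(w)$ by at most $\sqrt{Ta}$ for every $w\in T_y$.

\smallskip
{\em Step 3.} Every patch $P$ with $y\in U_P$ has now been introduced and fixed. So the set of colours held by $y$ is determined and will not change. Let $\phi(y)$ consist of $m$ of these colours.

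\medskip\noindent{\bf Step 3 is possible.}
Fix a vertex $w$, and let $D=\max\{0,(1-\delta)b-E(w)\}$. When a patch $P$ with $d=d_P(w)\le N$ is introduced, the new value of $E(w)$ is at least
$$\Pr(R_{P,c}<d)\,E(w)+\Pr(R_{P,c}>d)\,b.$$
If $d=0$, then $D$ becomes $0$. If $0<d<N$, this expression equals $(1-\alpha)E(w)+\alpha(1-\delta)b$ with $\alpha=(1-\delta)^{d-1}$, so $D$ does not increase. If $d=N$, then $D$ increases by at most $(1-\delta)^{N-1}b$.

Consider the last patch of which $w$ is a source. Just after its introduction, $D=0$. From then on, Step 2 affects $w$ at no more than $K$ stages $y$, and at each of them $w\in T_y$. So by (\ref{N}), when we reach Step 3 of stage $w$,
$$D\le (K+1)^4(1-\delta)^{N-1}b+K\sqrt{Ta}\le2\delta b.$$
Hence $w$ holds at least $(1-3\delta)b\ge m$ colours, all from $L(w)$.

\medskip\noindent{\bf The colouring is proper.}
Assume $ww'$ is an edge and $c\in\phi(w)\cap\phi(w')$. Let $P$ and $P'$ be the last patches covering $(w,c)$ and $(w',c)$, respectively. As $I_{P,c}$ is independent, $P\ne P'$. By symmetry, $P=(t,X,z)$ was introduced after $P'$. If $w'\ge t$, then $d_P(w')\le d_P(w)+1\le R_{P,c}$, contrary to the choice of $P'$. If $w'<t$, then $w'\in X$. So $c$ was deleted from the list of $w$ when $P$ was introduced, contrary to $w\in I_{P,c}$.
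\end{proof}

Note that $4\le\rho\le6$, by $K_4$ and the Four Colour Theorem. Lemma \ref{round}, with $q=0$ and any $r>\rho$, gives $\limsup a(m)/m\le\rho$.

For the other inequality we use the copying construction of \cite{Zhu}. Let $3<r<r'<\rho$. Choose a rooted planar graph $(H,X)$ and fractional lists $L$ showing that it is not $r'$-extendable. Adding isolated roots if necessary, assume $X=\{x,x'\}$. For each nonempty $S\subseteq V(H-X)$, let $\mu_S$ be the measure of the set of points which lie in the lists of exactly the vertices of $S$. Create $\lfloor\mu_Sm\rfloor$ colours and give them to the vertices of $S$. Let $a=\lfloor rm\rfloor$. For large $m$, the resulting lists $L'$ satisfy
$$|L'(v)|\ge(r'-d_X(v))m-2^{|V(H)|}\ge a-d_X(v)m.$$
There is no $m$-fold $L'$-colouring of $H-X$. Indeed, the colours created for $S$ can be represented by disjoint sets of measure $1/m$ among the corresponding points, and this would give a fractional $L$-colouring.

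Give $x$ and $x'$ a common list $Z$ of $a$ new colours. For each ordered pair $(A,A')$ of disjoint $m$-subsets of $Z$, take a copy of $H+xx'$ with the lists $L'$. Among its non-root vertices, add $A$ to the lists of the neighbours of $x$, and $A'$ to those of the neighbours of $x'$. Glue all copies along the edge $xx'$. The result is a planar graph with lists of size at least $a$ and with no $m$-fold colouring from them. So $a(m)>rm$ for all large $m$, and Theorem \ref{limit} follows.

\section{The proof of Theorem \ref{main}}

Given fractional lists $L$ and a point $c$, let $S_c=\{v:c\in L(v)\}$. We describe fractional colourings by random independent sets $I_c\subseteq S_c$. The union of the lists will always split into finitely many intervals, on each of which the distribution of $I_c$ is constant. We say that $v$ {\em receives} $\int\Pr(v\in I_c)\,dc$. If every vertex receives at least $1$, then dividing each interval according to its distribution gives a fractional $L$-colouring.

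We use two operations.
\begin{itemize}
\item {\em Thinning.} The probability that $v\in I_c$ can be lowered by deleting $v$ independently at random.
\item {\em Gluing.} Let $H=H_1\cup H_2$ and $Y=V(H_1)\cap V(H_2)$. If random independent sets of $H_1$ and $H_2$ have the same distribution on $Y$, they can be coupled so as to agree on $Y$. Their union is then independent in $H$. If $Y$ is a clique in both graphs, it suffices that each vertex of $Y$ has the same probability on both sides.
\end{itemize}

\begin{lemma}\label{three}
Every $3$-colourable rooted planar graph $(H,X)$ is $(3+\sqrt2)$-extendable.
\end{lemma}

\begin{proof}
Let $r=3+\sqrt2$, $p=1/(r-1)$ and $s=1/(r-2)$, so that $2p+s=1$. We may assume $X=\{x,x'\}$ and $\mu(L(v))=r-d_X(v)$. Let $Y$ be the set of common neighbours of the roots, and fix a $3$-colouring of $H$.

If $x$ and $x'$ lie in different classes, say $1$ and $2$, then $Y$ lies in class $3$. Choose class $1,2,3$ with probability $p,p,s$, respectively, and intersect it with $S_c$. Every vertex receives at least $1$.

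Assume both roots lie in class $3$. Draw $H+xx'$ on the sphere. The edge $xx'$ and the paths $xyx'$, $y\in Y$, cut the sphere into discs. So $H-X$ is the union of a chain of subgraphs, each containing at most two vertices of $Y$, in which consecutive members share one vertex of $Y$. Consider one member. For $i=1,2$, choose class $i$ with probability $s$ if $c$ lies in the list of a vertex of $Y$ which is in this member and in class $i$, and with probability $p$ otherwise. Choose class $3$ with the remaining probability, which is at least $1-2s>0$. Intersect the chosen class with $S_c$.

Vertices of classes $1$ and $2$ receive at least $1$. A vertex of class $3$ has a list of measure $r$, so it receives at least
$$r(1-2p)-2(r-2)(s-p)=3\sqrt2-3>1.$$
Each $y\in Y$ has probability exactly $s$ throughout its list, so the members can be glued.
\end{proof}

In the rest of this section,
$$r=4.499,\qquad \ell=\frac1r,\qquad p=\frac1{r-1},\qquad \kappa=p-\ell.$$
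Direct calculation gives
\begin{equation}\label{num}
3p\le1,\qquad \tfrac83p+\ell\le1,\qquad 4\ell+\tfrac53\kappa\le1,\qquad r-3-\tfrac2r\ge1.
\end{equation}
The next lemma, like the induction statement in \cite{Tho}, allows shorter lists on the outer face.

\begin{lemma}\label{plane}
Let $H$ be a plane graph whose vertices on the outer face have fractional lists of measure $r-1$, and whose other vertices have fractional lists of measure $r$. Then there are random independent sets $I_c\subseteq S_c$ such that
\begin{enumerate}
\item $\Pr(w\in I_c)=p$ for each outer vertex $w$ and each $c\in L(w)$, and
\item every vertex receives at least $1$.
\end{enumerate}
\end{lemma}

\begin{proof}
The outer vertices induce an outerplane graph $O$. Each bounded face of $O$ is bounded by a chordless cycle, and each inner vertex of $H$ lies in such a face. So $H$ is built from single vertices, single edges, and the subgraphs drawn in the closures of these faces, by repeated gluing along cliques of at most two outer vertices. Single vertices and edges are trivial. By the first condition, we may therefore assume that the outer face of $H$ is bounded by a chordless cycle $C$. Call an inner vertex {\em big} if it has at least three neighbours on $C$.

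\medskip\noindent{\bf Case 1.} $C=w_1w_2w_3$ is a triangle and there is a big vertex $u$.

\smallskip
Write $L_i=L(w_i)$, and choose $D_i\subseteq L(u)\setminus L_i$ of measure $1$. Let $\gamma=0.12$ and
$$h=(1-3p)\one_{L(u)}+\gamma(\one_{D_1}+\one_{D_2}+\one_{D_3}).$$
As $0.1426<1-3p<0.1427$, we have $\int h=r(1-3p)+3\gamma>1$. As $\gamma\le p$, we have $h+p\sum_i\one_{L_i}\le1$. So the clique $\{u,w_1,w_2,w_3\}$ has random independent sets in which $u$ has probability $h(c)$ and $w_i$ has probability $p\one_{L_i}(c)$. By gluing and symmetry, it suffices to realize these probabilities in the subgraph bounded by the triangle $w_1w_2u$, with each vertex inside receiving at least $1$.

Take a $4$-colouring of this subgraph with $w_1,w_2,u$ in classes $1,2,3$. For $i=1,2$, choose $F_i$ of measure $1$ with $L_i\cap D_3\subseteq F_i\subseteq L_i$. Let $\eta=p-0.249$, so $0<\eta<0.0368$. Define
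\begin{align*}
\lambda_i&=0.249+\eta\one_{L_i}-\gamma\one_{D_i}\qquad(i=1,2),\\
\lambda_3&=0.2633+\gamma(\one_{D_1}+\one_{D_2})-\eta(\one_{L_1\setminus F_1}+\one_{L_2\setminus F_2}),\\
\lambda_4&=0.2387-\eta(\one_{F_1}+\one_{F_2}).
\end{align*}
These functions are nonnegative and sum to $1$. Choose class $i$ with probability $\lambda_i(c)$ and intersect it with $S_c$. According to its class, a vertex inside the triangle receives at least
$$0.249r-\gamma,\qquad 0.2633r-2(r-2)\eta,\qquad\text{or}\qquad 0.2387r-2\eta.$$
Each of these numbers exceeds $1.0002$.

For $i=1,2$, we have $\lambda_i=p$ on $L_i$. On $D_3$ the last term of $\lambda_3$ vanishes, so $\lambda_3-h\ge0.2633-(1-3p)-\gamma>0$. Outside $D_3$ we have $\lambda_3-h\ge0.2633-2\eta-(1-3p)>0$. Thinning $u$ completes this case.

\medskip\noindent{\bf Case 2.} $C$ has length at least $4$, or there is no big vertex.

\smallskip
The edges from the big vertices to $C$ cut the disc bounded by $C$ into smaller discs. A {\em region} is the subgraph of $H$ drawn in one of these closed discs. The {\em star} of a big vertex $u$ is the subgraph induced by $u$ and its neighbours on $C$. A {\em joint} is a path $wuw'$, where $u$ is big and $w,w'$ are cyclically consecutive among its neighbours on $C$. The joint is {\em soft} if $w$ and $w'$ are nonadjacent.

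Each joint belongs to the star of $u$, lies on the boundary of one region, and separates the disc. Hence $H$ is obtained by gluing the stars and the regions along the joints, in the pattern of a tree. If a joint is not soft, then its region is bounded by the triangle $wuw'$, because $u$ has a third neighbour on $C$. Call such a region {\em thin}. The boundary of any other region consists of edges of $C$ and soft joints.

We shall give each vertex of $C$ probability $p$, and each big vertex probability $\ell$, throughout its list. For each soft joint $wuw'$ we shall also have
\begin{equation}\label{pair}
\Pr(w,w'\in I_c)=p/3\qquad\text{for } c\in L(w)\cap L(w').
\end{equation}
These conditions determine the distribution on every joint, so the stars and regions can be treated separately.

\smallskip
{\em A random matching.} For a star, or a region which is not thin, list its vertices on $C$ in cyclic order to form an auxiliary cycle $\Gamma$. An edge of $\Gamma$ is {\em soft} if it comes from a soft joint. The other edges of $\Gamma$ are edges of $C$. If $|\Gamma|\ge3$, partition the soft edges into three matchings, possibly empty, as follows. If $|\Gamma|$ is even, take one matching to be empty. If $|\Gamma|$ is odd and there is a soft edge, take one matching to be a single soft edge. In both cases the remaining soft edges split into two matchings. If there is no soft edge, all three are empty.

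Let $M$ be one of the three matchings, chosen uniformly. Each soft edge lies in $M$ with probability $1/3$. The contraction $\Gamma/M$ is a cycle of length at least $2$, and so is $3$-colourable. If $|\Gamma|=2$, we have a region bounded by two soft joints with the same ends. In that case regard $\Gamma$ as a single soft edge, which lies in $M$ with probability $1/3$.

\smallskip
{\em Stars.} Let $\chi(M)\le3$ be the fractional chromatic number of $\Gamma/M$. If $|\Gamma|$ is even or there is a soft edge, then $\Gamma/M$ is an even cycle for one of the three matchings. Otherwise $\Gamma=C$ is an odd cycle of length at least $5$, and $\chi(M)\le5/2$. In either case the mean of $\chi(M)$ is at most $8/3$.

Select each of the three matchings $M$ with probability $p\chi(M)/3$. Then take a random independent set of $\Gamma/M$ containing each vertex with probability $1/\chi(M)$, and lift it to $V(\Gamma)$. With a further probability $\ell$ take $\{u\}$, and otherwise take the empty set. This is possible by (\ref{num}). After intersecting with $S_c$, all required probabilities hold, including (\ref{pair}).

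\smallskip
{\em Regions.} Let $R$ be a region which is not thin. For each value of $M$, draw the soft edges of $\Gamma$ outside $R$, add a new vertex adjacent to all of $V(\Gamma)$, and contract $M$. The result is planar and has no loops. Colour it with $0,1,2,3$ so that the new vertex has colour $0$. This gives a proper colouring $f$ of $R$ which is nonzero on $V(\Gamma)$, and which agrees on the ends of an edge of $\Gamma$ exactly when that edge is in $M$. We fix one such $f$ for each value of $M$, the same for all $c$.

Let $M'$ be an independent copy of $M$. Let $g:V(\Gamma)\to\{1,2,3\}$ come from a fixed proper colouring of $\Gamma/M'$. For a thin region bounded by $wuw'$, simply let $f$ be a $4$-colouring which is nonzero on $w,u,w'$, and let $g(w)=1$ and $g(w')=2$.

Put $A_i=f^{-1}(i)\cap S_c$ and $B_i=g^{-1}(i)\cap S_c$. Given $f$ and $g$, let
$$I_c=\begin{cases}
A_i&\text{with probability $\ell$, for each $i=1,2,3$},\\
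B_i\cup(A_0\setminus N_R(B_i))&\text{with probability $\kappa$, for each $i=1,2,3$},\\
A_0&\text{with probability $1-3p$}.
\end{cases}$$
All these sets are independent in $R$. A vertex of $C$ has probability $\ell+\kappa=p$ throughout its list. For $c$ in both lists, the ends of a soft joint are chosen together with probability $\ell/3+\kappa/3$, which is (\ref{pair}).

For the remaining vertices, condition on $M$, and hence on $f$. A vertex $v\notin V(C)$ with $f(v)\ne0$ has probability $\ell$ throughout its list, as required. Assume $f(v)=0$.

If $v$ is big, it is the middle vertex of a soft joint $wvw'$, and $w,w'$ are its only neighbours on $C$ in $R$. As $g(w)=g(w')$ with probability $1/3$, the probability of $v$ is at least $1-3\ell-\frac53\kappa\ge\ell$ throughout its list. We thin it to $\ell$.

If $v$ is not big, it has at most two neighbours on $C$, and for $c\in L(v)$,
$$\Pr(v\in I_c)\ge1-3\ell-\kappa\,|N(v)\cap V(C)\cap S_c|.$$
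Each of these neighbours has a list of measure $r-1$. So by (\ref{num}), $v$ receives at least
$$r(1-3\ell)-2(r-1)\kappa=r-3-\frac2r\ge1.$$
Averaging over $M$ completes the proof.
\end{proof}

The first part of Theorem \ref{main} follows from Lemma \ref{three} and Lemma \ref{round} with $q=0$.

For the second part, let $G$ be a planar graph with no $K_{2,k}$ subgraph. For each pair $X$, let $Q_0(X)$ be its set of common neighbours, so $|Q_0(X)|<k$. Let $(G[U\cup X],X)$ be a rooted planar graph with $U$ disjoint from $X\cup Q_0(X)$. Then $d_X(v)\le1$ for all $v\in U$. Two roots can be joined without losing planarity, so $G[U]$ has a plane drawing in which all neighbours of $X$ are on the outer face. After shrinking the lists if necessary, Lemma \ref{plane} shows that $(G[U\cup X],X)$ is $4.499$-extendable. Lemma \ref{round} with $q=k$ now gives the second part of Theorem \ref{main}.

\section{Some open problems}

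Theorem \ref{limit} and Chappell's examples \cite{Cha} give $\rho\ge22/5$. We know of no rooted planar graph which needs more.

\begin{question}
Is every rooted planar graph $22/5$-extendable?
\end{question}

A positive answer would give $a(m)=(22/5+o(1))m$.

To remove the restriction on $K_{2,k}$ from Theorem \ref{main}, it would be enough to extend Lemma \ref{plane} by allowing two of the outer vertices to have lists of measure $r-2$, used with constant probability $1/(r-2)$. The pieces could then be glued in a chain, as in Lemma \ref{three}. We have not been able to prove such an extension for any $r\le9/2$.

The examples in \cite{Zhu,XZ} contain copies of $K_{2,k}$ with $k$ growing with $m$. So it is possible that the Four Colour Theorem has an asymptotic list version once these are excluded.

\begin{question}
Can $4.499$ be replaced by $4$ in Theorem \ref{main}?
\end{question}

\end{document}
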